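\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefi}{Definition}
\newtheorem*{introexam}{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Zar{{\mathfrak Z}}
\def\Dom{{\mathfrak D}}
\def\Bad{{\mathfrak B}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\cone{\operatorname{cone}}
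\def\lin{\operatorname{lin}}

\begin{document}

\title[Bunches for normal varieties]
{Bunches of cones for arbitrary \\ normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen classified the 2-complete toric varieties by bunches, that is, by collections of overlapping cones in the rational divisor class group. The extension of their theorem to bunched rings requires a finitely generated Cox ring and common affine neighbourhoods for all pairs of points. We remove both hypotheses. Every valuation of the function field decomposes a part of the effective cone, and our bunches select one cone for each valuation such that neighbouring cones overlap. Up to dimension three, the maximal standard bunches correspond bijectively to the 2-complete normal varieties. In arbitrary dimension this holds for bunches of tame cones, and from dimension four on tameness cannot be omitted. We deduce a valuative criterion for finite generation of section rings on threefolds. Moreover, a complete normal variety is determined up to finitely many choices by its part in codimension one and finitely many numerical divisor classes.
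\end{abstract}

\maketitle

\section*{Introduction}

A toric variety can be recovered from data in its divisor class group. Berchtold and Hausen made this precise by means of {\em bunches}, which are collections of pairwise overlapping cones generated by classes of invariant prime divisors. By~\cite[Theorem~6.3]{BH1}, the free standard bunches correspond, up to isomorphism, to the nondegenerate 2-complete toric varieties with free class group. Here {\em 2-complete\/} means that the variety cannot be enlarged by a subset of codimension at least two.

The theory of bunched rings~\cite{BH2}, \cite{Ha1}, \cite[Section~3.2]{ADHL} carries this beyond the toric case; see also~\cite{HK} for projective and~\cite{Ga} for spherical varieties. It rests on two hypotheses: the Cox ring is finitely generated, and any two points have a common affine neighbourhood. Complete torus quotients violating the second one are studied in~\cite{BS2}, \cite{Ha2} and~\cite{HZ}. These results concern torus actions on varieties, so their application to our question again needs a finitely generated Cox ring. Surfaces are special, because each of them has a unique 2-completion~\cite{BB}.

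The purpose of this article is a bijection between bunches and 2-complete normal varieties which needs neither hypothesis, and no assumption on the class group. Let us explain it in the complete case.

Fix a normal variety $Y$. We look for its {\em small modifications}, that is, the normal varieties which agree with $Y$ in codimension one. Let $v$ be a Krull valuation of the function field. An effective rational divisor $D$ on $Y$ is {\em $v$-minimal\/} if $v(f) \ge 0$ holds whenever $mD + \div(f)$ is effective for some $m > 0$. Suppose that a class $w \in \Cl_{\QQ}(Y)$ has $v$-minimal members. Then the classes of all their components generate a convex cone $\tau_v(w)$. For fixed $v$, the cones arising in this way have disjoint relative interiors. We denote their collection by $\Sigma_v$.

\begin{introdefi}
A {\em complete standard bunch\/} on $Y$ is a choice of a cone $\tau_v \in \Sigma_v$ for every valuation $v$ such that
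\begin{enumerate}
\item locally on the Riemann--Zariski space of valuations, the relative interiors $\tau_v^{\circ}$ have a common point,
\item for each prime divisor $P$ of $Y$, the cone chosen for $\ord_P$ is generated by the classes of all other prime divisors.
\end{enumerate}
\end{introdefi}

\begin{introexam}
Let $Y$ be a complete toric variety with invariant prime divisors $D_1, \ldots, D_r$. For a valuation $v$ with center $y \in Y$, take $\tau_v := \cone([D_i];\; y \notin D_i)$. This is a complete standard bunch, and its minimal members form the bunch of~\cite{BH1}. Here any two cones overlap, so the labelling by valuations is redundant. In general it is not, see Example~\ref{cubic}.
\end{introexam}

A general bunch is defined on an open set of valuations. We call it {\em tame\/} if the minimal divisors defining $\tau_v$ stay minimal for the valuations near $v$. None of these notions mentions finite generation. Our first result is the following, see Theorem~\ref{main} and Corollary~\ref{isoclasses}:

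\begin{introthm}
Every tame bunch $\Theta$ defines a normal variety $X_\Theta$, and this gives a bijection between the isomorphism classes of maximal tame standard bunches and those of 2-complete normal varieties. The complete small modifications of $Y$ correspond precisely to the complete tame standard bunches on $Y$.
\end{introthm}

Without the condition~(ii), we even obtain an antiequivalence with the category of all contractions of $Y$, projective or not. Passing from a variety to its bunch is easy. The point is the converse: overlapping forces the relevant rings to be finitely generated and to fit together.

The statement one would like to have is the same without tameness. We determine the dimensions in which it is true, see Theorems~\ref{threefolds} and~\ref{fourfolds}:

\begin{introthm}
In dimension at most three, every bunch is tame. Hence the maximal standard bunches classify the 2-complete normal varieties of dimension at most three. In every dimension $n \ge 4$, there is a smooth variety with a complete standard bunch that does not come from a variety.
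\end{introthm}

Bunches whose cones all share an interior point already give a criterion for finite generation, see Corollary~\ref{criterion}:

\begin{introcor}
An effective divisor on a complete normal variety of dimension at most three has a finitely generated section ring if and only if its class has a $v$-minimal member for every valuation $v$.
\end{introcor}

Unlike in the toric case, a bunch may comprise infinitely many cones, they need not be polyhedral, and $\Cl_\QQ(Y)$ may have infinite dimension. Nevertheless, in the complete case finitely many numerical data almost determine the bunch, see Theorem~\ref{finite}:

\begin{introthm}
Let $W$ be a finite set of numerical divisor classes on a normal variety $Y$ of any dimension. Then only finitely many complete small modifications of $Y$ have a class from $W$ in the relative interior of each of their cones. Every complete small modification occurs for some $W$.
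\end{introthm}

The closest predecessors of our local overlapping condition are Hausen's coherent collections of vertices of a polyhedral divisor~\cite{Ha2}. The idea of selecting one cell from each member of a family of subdivisions also underlies the moment measures of~\cite{BS2} and the virtual chambers of~\cite{DHSS}. For toric $Y$ and monomial $v$, the collections $\Sigma_v$ are the familiar regular subdivisions of the weight configuration.

\tableofcontents

\section{Valuations and models}

We work over an algebraically closed field $\KK$ of characteristic zero. Varieties are integral, separated and of finite type, and points need not be closed. Fix a finitely generated field extension $F$ of $\KK$. A {\em model\/} is a variety with function field $F$. All subrings of $F$ are meant to contain $\KK$.

Let $\Zar$ be the set of Krull valuations of $F$ over $\KK$ up to equivalence, including the trivial one. The valuation ring of $v$ is $\OO_v$. For a subring $A \subset F$, let $\Zar(A)$ be the set of all $v$ with $A \subset \OO_v$. If $A$ is local, then $\Dom(A)$ is the set of all $v$ dominating $A$. The sets $\Zar(B)$ with finitely generated $B$ form a basis of the topology of $\Zar$. The following facts are standard, compare~\cite[Chapter~VI]{ZS}.

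\begin{rem}\label{standardfacts}
\begin{enumerate}
\item The sets $\Zar(B)$ with finitely generated $B$ and their complements generate a compact topology, the {\em patch topology}. All $\Zar(A)$ and $\Dom(A)$ are closed in it.
\item The intersection of all $\OO_v$ with $v \in \Zar(A)$ is the integral closure of $A$ in $F$. It is finitely generated if $A$ is.
\item Finitely many quasicompact open subsets of $\Zar$ are the inverse images, under the center map, of open subsets of a single smooth projective model.
\item Affine varieties with a common function field $F' \subset F$ glue along their common local rings to an integral scheme locally of finite type. Each point of it is the center of some $v \in \Zar$. The scheme is separated if and only if no $v$ has two centers. A variety is complete if and only if every $v$ has a center on it.
\end{enumerate}
\end{rem}

We need two statements on local rings that are not known to be noetherian. The second is a form of Zariski's connectedness theorem, compare~\cite{HLOT}.

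\begin{lemma}\label{connected}
Let $A \subset F$ be a local ring which is integrally closed in $F$.
\begin{enumerate}
\item For every $u \in \Zar(A)$ there is a $u' \in \Dom(A)$ all of whose neighbourhoods contain $u$. Every neighbourhood of $\Dom(A)$ contains $\Zar(B)$ for some finitely generated $B \subset A$ which is integrally closed in $F$.
\item The space $\Dom(A)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose a valuation ring of the residue field of $u$ dominating the image of $A$. Its inverse image $\OO_{u'} \subset \OO_u$ is as wanted. Hence any open neighbourhood of $\Dom(A)$ contains $\Zar(A)$. This is the directed intersection of the sets $\Zar(B)$ in question, so patch compactness gives the claim.

For (ii), note that $\Dom(A)$ is quasicompact. Thus a decomposition into two open parts is induced by quasicompact open sets $N_1, N_2 \subset \Zar$. The valuations lying in exactly one $N_i$ form a patch open set $G$. For $B$ as in~(i), let $\mathfrak q \subset B$ be the prime ideal below the maximal ideal of $A$. Then $\Dom(A)$ is the directed intersection of the sets $\Dom(B_{\mathfrak q})$. Hence one of them lies in $G$.

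Choose a normal model $Z$, proper over $\Spec B$, such that the sets $N_i \cap \Zar(B)$ come from open subsets $Z_i \subset Z$. We have $\OO(Z) = B$, so the fibre over $\mathfrak q$ is connected. It consists of the centers of the valuations in $\Dom(B_{\mathfrak q})$, and each of its points lies in exactly one $Z_i$. Thus it misses one $Z_i$, and $\Dom(A)$ misses the corresponding $N_i$.
\end{proof}

\section{The category of bunches}

From now on, $Y$ is a normal variety of positive dimension with function field $F$. Let $E$ be the vector space of rational Weil divisors on $Y$, let $\gamma \subset E$ be the cone of effective ones, and consider
$$ Q \colon E \to K := \Cl(Y) \otimes \QQ, \qquad D \mapsto [D]. $$
These data replace the projected cone of~\cite{BH1}. A {\em face\/} of $\gamma$ is a cone generated by a set of prime divisors. The {\em members\/} of $w \in K$ are the $D \in \gamma$ with $[D] = w$. The relative interior of a convex cone $\tau \subset K$ is
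$$ \tau^{\circ} := \{w \in \tau;\; \text{for each } w' \in \tau \text{ there is an } \varepsilon > 0 \text{ with } w - \varepsilon w' \in \tau\}. $$
Two cones {\em overlap\/} if their relative interiors meet. For $D \in \gamma$ and a face $\alpha$, set
$$ R_D := \OO(Y \setminus \Supp D), \qquad R_\alpha := \bigcup_{D \in \alpha} R_D = \bigcap_{P \notin \alpha} \OO_{Y,P}. $$
These rings are integrally closed in $F$, but $R_D$ need not be finitely generated. Note that $D$ is $v$-minimal if and only if $R_D \subset \OO_v$ holds.

\begin{defi}
Suppose that $w \in K$ has a $v$-minimal member. Let $\gamma_v(w)$ be the smallest face containing all $v$-minimal members of $w$, and set $\tau_v(w) := Q(\gamma_v(w))$. The faces $\gamma_v(w)$ are the {\em $v$-faces}, and $\Sigma_v$ is the collection of their images.
\end{defi}

\begin{lemma}\label{faces}
Let $D$ be $v$-minimal, and set $\alpha := \gamma_v([D])$ and $\tau := Q(\alpha)$.
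\begin{enumerate}
\item A member $D + \frac{1}{m}\div(f)$ of $[D]$ is $v$-minimal if and only if $v(f) = 0$. The face $\alpha$ is generated by the components of $D$ and of all $\div(f)$ with $f \in R_D$ and $v(f) = 0$. In particular, it depends only on $v$ and $\Supp D$.
\item The ring $R_\alpha$ is the localization of $R_D$ at the center of $v$. For $u \in \Zar$, the face $\alpha$ is a $u$-face if and only if $u$ dominates $R_\alpha$.
\item All elements of $\alpha$ are $v$-minimal. For $w \in \tau$ we have $\gamma_v(w) \subset \alpha$, with equality if and only if $w \in \tau^{\circ}$.
\item Two $v$-faces with overlapping images coincide. An inclusion of their images implies an inclusion of the faces.
\end{enumerate}
\end{lemma}

\begin{proof}
For a member $D' = D + \frac1m \div(f)$, we have $f \in R_D$ and $f^{-1} \in R_{D'} \subset (R_D)_f$. Every nonzero $f \in R_D$ occurs for large $m$, and then $R_{D'} = (R_D)_f$ holds. This gives~(i), and~(ii) follows from it.

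We turn to (iii). The first claim follows from $R_\alpha \subset \OO_v$. Let $w = [D']$ with $D' \in \alpha$. Any $f \in R_{D'}$ with $v(f) = 0$ is a unit of $R_\alpha$, so the components of its divisor lie in $\alpha$. Thus~(i) gives $\gamma_v(w) \subset \alpha$.

Let $C \in \alpha$. If $\gamma_v(w) = \alpha$ holds, then an average of finitely many $v$-minimal members of $w$ is at least $\varepsilon C$ for some $\varepsilon > 0$. This shows $w \in \tau^{\circ}$. Conversely, if $w \in \tau^{\circ}$, then $w$ has a member $\varepsilon C + C'$ with $C' \in \alpha$. This member is $v$-minimal, and hence $C \in \gamma_v(w)$. Finally, (iv) is immediate from~(iii).
\end{proof}

So every cone of $\Sigma_v$ has a unique $v$-face above it. For example, let $v$ have a center $y \in Y$. Applying~(i) to the complement of an affine neighbourhood of $y$, we see that the prime divisors avoiding $y$ generate a $v$-face. In particular, the {\em facet\/} $\gamma_P$ generated by all prime divisors other than $P$ is an $\ord_P$-face.

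\begin{defi}\label{bunchdef}
A {\em bunch\/} on $Y$ is a family $\Theta$ of cones $\tau_v \in \Sigma_v$, indexed by a nonempty quasicompact open subset $|\Theta| \subset \Zar$, with the following properties, where $\alpha_v$ denotes the $v$-face above $\tau_v$:
\begin{enumerate}
\item Every $v \in |\Theta|$ has a neighbourhood $N \subset |\Theta|$ with $\bigcap_{u \in N} \tau_u^{\circ} \ne \emptyset$.
\item If some $\alpha_v$ is a $u$-face, then $u$ belongs to $|\Theta|$.
\end{enumerate}
The bunch is {\em complete\/} if $|\Theta| = \Zar$; then~(ii) is void. It is {\em standard\/} if for every prime divisor $P$ of $Y$ we have $\ord_P \in |\Theta|$ and $\tau_{\ord_P} = Q(\gamma_P)$.

There is a (unique) {\em morphism\/} $\Theta' \to \Theta$ if $|\Theta| \subset |\Theta'|$ holds and $\tau'_v \subset \tau_v$ for all $v \in |\Theta|$.
\end{defi}

\begin{defi}
A $v$-face $\alpha$ is {\em tame at $v$\/} if $\Zar(R_D)$ is a neighbourhood of $v$ for each $D \in \alpha$. A bunch is {\em tame\/} if every $\alpha_v$ is tame at $v$. A tame standard bunch is {\em maximal\/} if it is not the restriction of a tame standard bunch with a larger index set.
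\end{defi}

\begin{lemma}\label{tamecrit}
A $v$-face $\alpha$ is tame at $v$ in each of the following cases.
\begin{enumerate}
\item $R_D$ is finitely generated for some $D \in \alpha$ with $[D] \in Q(\alpha)^{\circ}$.
\item $v$ has a center $z$ on a normal model $Z$ such that $R_\alpha \subset \OO_{Z,z}$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C \in \alpha$. In case~(i), Lemma~\ref{faces} provides an $f \in R_D$ with $v(f) = 0$ and $R_C \subset (R_D)_f$. So $\Zar(R_C)$ contains the open neighbourhood $\Zar((R_D)_f)$ of $v$.

In case~(ii), almost all prime divisors of $Z$ are prime divisors of $Y \setminus \Supp C$. Hence only finitely many occur as poles of elements of $R_C$, and none of these contains $z$. Thus $R_C$ consists of functions regular on a fixed affine neighbourhood of $z$.
\end{proof}

The ring $R_D$ is the degree zero part of a localization of the section ring of a multiple of $D$. So, by~(i), tameness is automatic whenever the Cox ring of $Y$ is finitely generated.

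\section{The basic lemmas}

In this section, we extract affine varieties from a bunch $\Theta$. We write $A_v := R_{\alpha_v}$. The first step shows that the choice made at one valuation dictates the choice at many others.

\begin{lemma}[Rigidity Lemma]\label{rigid}
Let $v \in |\Theta|$ and $u \in \Zar(A_v)$. Then $u \in |\Theta|$ holds, and $A_u$ is the localization of $A_v$ at the center of $u$. If $u$ dominates $A_v$, then $\alpha_u = \alpha_v$.
\end{lemma}

\begin{proof}
For each $u \in \Dom(A_v)$, the face $\alpha_v$ is a $u$-face, so $u \in |\Theta|$. Let $N$ be as in~\ref{bunchdef}~(i), and suppose that $\alpha_u = \alpha_v$ holds for one $u \in N \cap \Dom(A_v)$. For any other $u'$ in this set, the cones $\tau_{u'}, \tau_v \in \Sigma_{u'}$ overlap, which gives $\alpha_{u'} = \alpha_v$. Thus the condition $\alpha_u = \alpha_v$ is open and closed on $\Dom(A_v)$. By Lemma~\ref{connected}~(ii), it holds throughout.

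Now let $u \in \Zar(A_v)$, and take $u' \in \Dom(A_v)$ as in Lemma~\ref{connected}~(i). Then $u \in |\Theta|$, and $\tau_u$ overlaps $\tau_{u'} = \tau_v$. Choose $D \in \alpha_v$ with $[D] \in \tau_u^{\circ} \cap \tau_v^{\circ}$. This divisor is $u$-minimal. By Lemma~\ref{faces}, the rings $A_u$ and $A_v$ are the localizations of $R_D$ at the centers of $u$ and $v$.
\end{proof}

Taking for $u$ the trivial valuation, we see that all $A_v$ have the same field of fractions $F_\Theta$, and that $F_\Theta$ is algebraically closed in $F$.

\begin{defi}
A {\em chart\/} of $\Theta$ is a divisor $D \in \gamma$ such that $R_D$ is finitely generated and every $u \in \Zar(R_D)$ satisfies $u \in |\Theta|$ and $[D] \in \tau_u^{\circ}$.
\end{def\/i}

\begin{lemma}[Finite Generation Lemma]\label{fingen}
Let $v \in |\Theta|$, and suppose that $\alpha_v$ is tame at every $u \in \Dom(A_v)$. Then each $w \in \tau_v^{\circ}$ has a $v$-minimal member which is a chart.
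\end{lemma}

\begin{proof}
Choose $D \in \alpha_v$ with $[D] = w$. We claim that
$$ N_D := \{u \in |\Theta|;\; R_D \subset \OO_u, \ w \in \tau_u^{\circ}\} $$
is a neighbourhood of $\Dom(A_v)$. Given $u \in \Dom(A_v)$, take a neighbourhood $N$ of $u$ whose cones have a common interior point $w'$. The Rigidity Lemma gives $w' \in \tau_v^{\circ}$. Hence, for small $\varepsilon > 0$, the classes $w + \varepsilon(w - w')$ and $w' + \varepsilon(w' - w)$ have members in $\alpha_v$. Forming positive combinations of these two, we obtain $C, C' \in \alpha_v$ with the same support and with classes $w$ and $w'$.

By tameness, $N \cap \Zar(R_{D + C})$ is a neighbourhood of $u$. For any $u'$ in it, Lemma~\ref{faces} yields
$$ \gamma_{u'}(w) = \gamma_{u'}(w') = \alpha_{u'}. $$
This means $u' \in N_D$, and the claim is proved.

By Lemma~\ref{connected}~(i), we have $\Zar(B) \subset N_D$ for a finitely generated $B \subset A_v$ which is integrally closed in $F$. Remark~\ref{standardfacts}~(ii) gives $R_D \subset B$. On the other hand, $B \subset (R_D)_f$ holds for some $f \in R_D$ with $v(f) = 0$. Thus $(R_D)_f = B_f$ is finitely generated. For large $m$, it is the ring of $D + \frac1m \div(f)$, and this divisor is the desired chart.
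\end{proof}

\begin{constr}\label{XTheta}
For any bunch $\Theta$, let $X_\Theta$ be the scheme obtained by gluing the normal affine varieties $V_D := \Spec R_D$, where $D$ runs through the charts. If $v$ has a center on some $V_D$, then the local ring of this center is $A_v$. Hence $X_\Theta$ is separated.

If $\Theta$ is tame, then the open sets $\Zar(R_D)$ cover $|\Theta|$ by Lemma~\ref{fingen}, and finitely many suffice. So in this case $X_\Theta$ is a normal variety, and $|\Theta|$ is the set of valuations having a center on it.
\end{constr}

\begin{lemma}\label{quasiproj}
Let $D_1, \ldots, D_k$ be charts of the same class, and write $m(D_i - D_1) = \div(f_i)$. Then $(f_1 : \ldots : f_k)$ is an affine morphism from $V_{D_1} \cup \ldots \cup V_{D_k}$ to $\PP^{k-1}$. In particular, this union is quasiprojective.
\end{lemma}

\begin{proof}
The function $f_j/f_i$ is regular on $V_{D_i}$. By Lemma~\ref{faces}~(i), it is invertible precisely on $V_{D_i} \cap V_{D_j}$. Thus the $V_{D_j}$ are the inverse images of the standard affine subsets of $\PP^{k-1}$.
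\end{proof}

\section{Tame bunches and normal varieties}

We come to the correspondence in arbitrary dimension. The following notion extends the rational contractions of~\cite{HK} to targets that need not be projective or complete.

\begin{defi}
A {\em contraction\/} of $Y$ is a morphism $\varphi \colon Y_0 \to X$ from an open subset $Y_0 \subset Y$ to a variety $X$ with $\varphi_* \OO_{Y_0} = \OO_X$. A {\em morphism\/} from $\varphi$ to a contraction $\varphi' \colon Y_0' \to X'$ is a morphism $\psi \colon X \to X'$ such that $\varphi' = \psi \circ \varphi$ holds as rational maps; here we require that each prime divisor meeting $Y_0$ also meets $Y'_0$.
\end{defi}

A {\em small modification\/} of $Y$ is a normal model $X$ with the same prime divisors as $Y$. We regard it as a contraction, with $Y_0$ the common open part of $X$ and $Y$. A normal variety is {\em 2-complete\/} if each of its open embeddings into a normal variety with complement of codimension at least two is an isomorphism.

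\begin{thm}\label{main}
For every normal variety $Y$, the assignment $\Theta \mapsto X_\Theta$ is an antiequivalence from the category of tame bunches on $Y$ to the category of contractions of $Y$. Moreover,
\begin{enumerate}
\item $X_\Theta$ is complete if and only if $\Theta$ is complete,
\item the small modifications correspond to the tame standard bunches,
\item the 2-complete small modifications correspond to the maximal ones among these.
\end{enumerate}
\end{thm}

We first construct the inverse. For a contraction $\varphi \colon Y_0 \to X$ and $x \in X$, let $\alpha_x$ be the face generated by all prime divisors of $Y$ except those $P$ for which $x$ lies in the closure of $\varphi(P \cap Y_0)$.

\begin{lemma}\label{inverse}
For each valuation $v$ with a center $x \in X$, set $\tau_v := Q(\alpha_x)$. This defines a tame bunch $\Theta(\varphi)$ with $\alpha_v = \alpha_x$ and $A_v = \OO_{X,x}$. There is a morphism $\varphi \to \varphi'$ if and only if there is a morphism $\Theta(\varphi') \to \Theta(\varphi)$.
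\end{lemma}

\begin{proof}
For an affine open $V \subset X$, let $D$ be the sum of the prime divisors of $Y$ not meeting $\varphi^{-1}(V)$. Then $R_D = \OO(V)$. If $v$ has center $x \in V$, then Lemma~\ref{faces} gives $\gamma_v([D]) = \alpha_x$ and $R_{\alpha_x} = \OO_{X,x}$. Thus $[D]$ is a common interior point of the cones indexed by the open set $\Zar(R_D)$. Condition~\ref{bunchdef}~(ii) follows from Lemma~\ref{faces}~(ii), and tameness from Lemma~\ref{tamecrit}~(i).

Given a morphism $\psi$ from $\varphi$ to $\varphi'$, we clearly have $\alpha'_{\psi(x)} \subset \alpha_x$ for all $x \in X$. Conversely, a morphism of the bunches gives $\alpha'_v \subset \alpha_v$ by Lemma~\ref{faces}~(iv). So every local ring $A_v$ of $X$ dominates a local ring $A'_v$ of $X'$, and we obtain $\psi \colon X \to X'$. The condition on prime divisors holds because $P$ meets $Y_0$ if and only if $P \notin \alpha_v$ for some $v$.
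\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{inverse}, the functor $\varphi \mapsto \Theta(\varphi)$ is fully faithful. Let $\Theta$ be a tame bunch. Cover $X := X_\Theta$ by varieties $V_i = \Spec R_{D_i}$ with charts $D_i$, and set $Y_i := Y \setminus \Supp D_i$. The maps $Y_i \to V_i$ glue to a morphism $\varphi$ from $Y_0 := \bigcup Y_i$ to $X$. It is a contraction, because
$$ \OO(V_i) \subset \OO(\varphi^{-1}(V_i)) \subset \OO(Y_i) = \OO(V_i). $$

We claim that no component $P$ of $D_i$ meets $\varphi^{-1}(V_i)$. Otherwise $P$ meets some $Y_j$, and $v := \ord_P$ has a center on $V_i \cap V_j$. This gives
$$ P \in \gamma_v([D_i]) = \alpha_v = \gamma_v([D_j]). $$
But $P$ is a component neither of $D_j$ nor of any $\div(f)$ with $v(f) = 0$, which contradicts Lemma~\ref{faces}~(i). By the claim, the divisor attached to $V_i$ in the proof of Lemma~\ref{inverse} has the same support as $D_i$. We conclude $\Theta(\varphi) = \Theta$.

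Assertion~(i) is the valuative criterion. If $X$ is a small modification and $x \in X$ is the generic point of $P$, then $\alpha_x = \gamma_P$. So its bunch is standard. Conversely, let $\Theta$ be standard. Then every $P$ meets $Y_0$, and $\OO_{Y,P} = R_{\gamma_P}$ is a local ring of $X$. There are no further prime divisors on $X$, because the essential valuations of the Krull ring $R_{D_i}$ occur in the defining family of the $\ord_P$. This proves~(ii). Open embeddings of small modifications correspond to restrictions of bunches, which gives~(iii).
\end{proof}

Call bunches on $Y$ and on $Y'$ {\em isomorphic\/} if some birational map $Y \dashrightarrow Y'$ which is an isomorphism in codimension one carries one to the other.

\begin{coro}\label{isoclasses}
The assignment $\Theta \mapsto X_\Theta$ is a bijection from the isomorphism classes of maximal tame standard bunches to the isomorphism classes of 2-complete normal varieties of positive dimension. \qed
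\end{coro}

The description of divisor classes given in~\cite[Theorem~9.2]{BH1} persists:

\begin{coro}
Let $\Theta$ be a tame standard bunch. A class $w \in K$ is $\QQ$-Cartier, semiample or ample on $X_\Theta$ if and only if it lies in all $\lin(\tau_v)$, in all $\tau_v$ or in all $\tau_v^{\circ}$, respectively.
\end{coro}

\begin{proof}
The face $\alpha_x$ consists of the effective divisors avoiding $x$. This gives the first two statements. The charts are the effective divisors with affine complement in $X_\Theta$, so the third one follows from Lemma~\ref{fingen}.
\end{proof}

\section{Bunches on threefolds}

In this section, we show that up to dimension three the overlapping condition alone produces a variety.

\begin{thm}\label{threefolds}
Every bunch on a normal variety of dimension at most three is tame.
\end{thm}

We use two classical results. {\em Zariski's finiteness theorem\/}~\cite{Za} says that for a normal variety $U$ over a field $k$, the algebra $\OO(U)$ is finitely generated if it has transcendence degree at most two over $k$. For this formulation, combine~\cite[Theorem~2]{Wi} with~\cite[Corollary~6.3]{Sc}. {\em Sierpi\'nski's theorem\/}~\cite{Si} says that a partition of a compact real interval into at most countably many nonempty closed sets has only one member.

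Zariski's theorem fails in transcendence degree three, and we need two more tools. The first is a consequence of the hard Lefschetz theorem. We write $b^c_k$ for the $\ell$-adic Betti numbers with compact support.

\begin{lemma}\label{lefschetz}
Let $X$ be a quasiprojective variety of dimension $n$, and let $U \subset X$ be open with $\dim(X \setminus U) \le d < n/2$. Then $X \setminus U$ has at most $b^c_{2d+1}(U) + b^c_{2d+2}(U)$ irreducible components of dimension $d$.
\end{lemma}

\begin{proof}
All data are defined over a countable algebraically closed field, so we may assume $\KK = \CC$ and use rational mixed Hodge structures. Let $\overline X$ be a projective closure with hyperplane class $h$, and set $k := 2d$. Consider
$$ H^k_c(X) \to H^k(\overline X) \to IH^k(\overline X). $$
The first map is injective on the graded piece of weight $k$, because its kernel comes from $H^{k-1}(\overline X \setminus X)$. The kernel of the second one is the part of weight less than $k$, see~\cite{We}. Since $k < n$, multiplication by $h$ is injective on $IH^k(\overline X)$ by the hard Lefschetz theorem~\cite{BBD}. Hence the kernel of $h \colon H^k_c(X) \to H^{k+2}_c(X)$ has weights less than $k$, and
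$$ \dim \operatorname{Gr}^W_k H^k_c(X) \le b^c_{k+2}(X) = b^c_{k+2}(U). $$
In the exact sequence $H^k_c(X) \to H^k_c(X \setminus U) \to H^{k+1}_c(U)$, the middle term is pure of weight $k$, and its dimension is the number in question.
\end{proof}

The second tool concerns segments of valuations. Let $G$ and $G'$ be prime divisors on a smooth model $Z$ which meet transversally at the generic point $\eta$ of a component of $G \cap G'$. For $s \in [0,1]$, let $v_s$ be the real monomial valuation at $\eta$ giving local equations of $G$ and $G'$ the values $1-s$ and $s$, see~\cite[Section~3]{JM}. Thus $v_0 = \ord_G$ and $v_1 = \ord_{G'}$.

For nonzero $f \in \OO_{Z,\eta}$, the function $s \mapsto v_s(f)$ is the minimum of finitely many functions $i(1-s) + js$ with integers $i, j$. So it is concave. For any $f \in F^*$, it is continuous and rational piecewise affine.

\begin{lemma}\label{countable}
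Let $\Theta$ be a bunch such that all $v_s$ lie in $|\Theta|$. Then at most countably many rings occur among the $A_{v_s}$.
\end{lemma}

\begin{proof}
First we show that, for fixed $D \in \gamma$, the valuations $v_s$ have only finitely many centers on $R_D$. Only finitely many prime divisors of $Z$ are poles of elements of $R_D$, so $R_D \subset \OO_{Z,\eta}[h^{-1}]$ holds for some $h \in \OO_{Z,\eta}$. Divide $[0,1]$ into finitely many intervals on which $v_s(h)$ is affine. On each of them, $v_s(f)$ is concave for all nonzero $f \in R_D$. So the $s$ in it with $R_D \subset \OO_{v_s}$ form an interval $J$. A nonnegative concave function on $J$ with an interior zero vanishes identically. Hence the center is constant on the interior of $J$.

By quasicompactness of $|\Theta|$, there is a finite set $W \subset K$ meeting every $\tau_v^{\circ}$. Fix a divisor $C_w \in E$ in each $w \in W$. For every $s$, choose $w_s \in W \cap \tau_{v_s}^{\circ}$ and a $v_s$-minimal member
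$$ D_s = C_{w_s} + \tfrac{1}{m_s} \div(f_s). $$
Let $\phi_s$ be the function $r \mapsto v_r(f_s)/m_s$ on $[0,1]$. It is rational piecewise affine, so there are only countably many pairs $(w_s, \phi_s)$.

If $r$ and $s$ give the same pair, then $D_s$ is $v_r$-minimal by Lemma~\ref{faces}~(i). Hence $A_{v_r}$ is the localization of $R_{D_s}$ at the center of $v_r$. By the first paragraph, each pair accounts for only finitely many rings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefolds}]
Let $\Theta$ be a bunch on $Y$. If $F_\Theta$ has transcendence degree at most two, then Zariski's theorem applies to all $R_D$ with $D \in \alpha_v$, and we conclude by Lemma~\ref{tamecrit}~(i). So we may assume $\dim Y = 3$ and $F_\Theta = F$. Consider the scheme $X := X_\Theta$ of Construction~\ref{XTheta}, and let $\Bad \subset |\Theta|$ be the set of valuations without a center on $X$. Outside $\Bad$, tameness holds by Lemma~\ref{tamecrit}~(i).

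\smallskip
{\em Step 1: For $v \in \Bad$, the residue field of $A_v$ is $\KK$.}
Write $A_v$ as a localization of some $R_D$. If the residue field is larger, then some $t \in R_D$ has a transcendental residue. Thus $A_v$ is a localization of $R_D \otimes_{\KK[t]} \KK(t)$. This is the ring of functions on the generic fibre of $t \colon Y \setminus \Supp D \to \mathbb A^1$, so it is finitely generated over $\KK(t)$ by Zariski's theorem. Hence $A_v$ is a local ring of a normal model. Lemmas~\ref{tamecrit}~(ii) and~\ref{fingen} now give $v \notin \Bad$.

A localization at a nonmaximal prime ideal cannot have residue field $\KK$. So Step~1 and the Rigidity Lemma yield
\begin{equation}\tag{$*$}
u, v \in \Bad \ \text{ and } \ A_v \subset \OO_u \quad \Longrightarrow \quad A_u = A_v.
\end{equation}

\smallskip
{\em Step 2: The scheme $X$ is of finite type.}
Let $W \subset K$ be a finite set meeting all $\tau_v^{\circ}$. By Lemma~\ref{fingen}, the scheme $X$ is covered by the open sets $X_w$, $w \in W$, where $X_w$ is the union of the $V_D$ over all charts of class $w$. Suppose $X_w \ne \emptyset$. All its prime divisors are prime divisors of $Y$, and a single $V_D$ meets almost all of the latter. Hence there is a quasicompact open $U \subset X_w$ whose complement has dimension at most one.

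All quasicompact open subsets of $X_w$ are quasiprojective by Lemma~\ref{quasiproj}. Apply Lemma~\ref{lefschetz} with $d = 1$ to those containing $U$. The bound depends only on $U$, so $X_w \setminus U$ has only finitely many components of dimension one. Enlarge $U$ to contain their generic points. Then Lemma~\ref{lefschetz} with $d = 0$ shows that $X_w \setminus U$ is finite.

\smallskip
{\em Step 3: Adjacent divisors.}
By Step~2 and Remark~\ref{standardfacts}~(iii), there are a smooth model $Z$ and a closed subset $\Delta \subset Z$ such that $|\Theta|$ and $\Bad$ are the sets of valuations with center in $Z$ and in $\Delta$, respectively. The trivial valuation is not in $\Bad$ by Step~1. So, after blowing up, $\Delta$ is a divisor with simple normal crossings. For a component $G$ of $\Delta$, write $A_G := A_{\ord_G}$. We claim that $A_G \subset \OO_{Z,G'}$ holds for every prime divisor $G'$ meeting $G$ transversally.

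Consider a segment $(v_s)$ from $\ord_G$ to $\ord_{G'}$, and fix $s_1 < 1$. All $v_s$ with $s \le s_1$ lie in $\Bad$. Partition $[0,s_1]$ according to the ring $A_{v_s}$. By Lemma~\ref{countable}, there are at most countably many parts. By~$(*)$, the part belonging to a ring $A$ is
$$ \{s \in [0,s_1];\; v_s(f) \ge 0 \text{ for all } f \in A\}, $$
so it is closed. Sierpi\'nski's theorem gives $A_{v_s} = A_G$ for all $s < 1$. By continuity, $v_1$ is nonnegative on $A_G$, as claimed.

\smallskip
{\em Step 4: Conclusion.}
Let $\Delta_0$ be a connected component of $\Delta$. By Step~3 and~$(*)$, all its components $G$ have the same ring $A_G = A$. Let $G'$ be any other prime divisor of $Z$ meeting $\Delta_0$, and pass to a log resolution of $\Delta \cup G'$. The inverse image of $\Delta_0$ is a connected divisor, and the strict transform of $G'$ meets it. Step~3, applied on this resolution, shows first that all its components have the ring $A$, and then that $A \subset \OO_{Z,G'}$.

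Since $Z$ is normal, we obtain $A \subset \OO_{Z,z}$ for all $z \in \Delta_0$. If $u$ has center $z \in \Delta_0$, then~$(*)$ gives $A_u = A$. Thus $\alpha_u$ is tame at $u$ by Lemma~\ref{tamecrit}~(ii).
\end{proof}

We apply this to the section ring $\bigoplus_{k \ge 0} H^0(Y,kC)$ of a Weil divisor $C$. If $w = [C]$ has a $v$-minimal member for every $v$, then the cones $\tau_v(w)$ form a complete bunch, which we denote by $\Theta_w$. The following holds in any dimension.

\begin{lemma}\label{sectionring}
If $\Theta_w$ is defined and tame, then the section ring of $C$ is finitely generated.
\end{lemma}

\begin{proof}
By Lemma~\ref{fingen}, finitely many charts $D_i$ of class $w$ cover the complete variety $X$ of $\Theta_w$. Choose $m$ with $mD_i = mC + \div(f_i)$. Lemma~\ref{quasiproj} gives an ample line bundle $\mathcal L$ on $X$ with
$$ H^0(X, \mathcal L^k) = \bigcap_i f_i^k R_{D_i} \supset H^0(Y, kmC). $$
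Equality holds, because each $\ord_P$ is nonnegative on some $R_{D_i}$. So the $m$-th Veronese subring is finitely generated. The section ring lies in its integral closure in a finite field extension, and hence is finitely generated as well.
\end{proof}

\begin{coro}\label{criterion}
Let $Y$ be normal of dimension at most three with $\OO(Y) = \KK$, and let $C$ be an effective Weil divisor. The section ring of $C$ is finitely generated if and only if $[C]$ has a $v$-minimal member for every $v \in \Zar$.
\end{coro}

\begin{proof}
Given finitely many homogeneous generators $f_i$ of degrees $m_i > 0$, one with least $v(f_i)/m_i$ defines a $v$-minimal member. The converse follows from Theorem~\ref{threefolds} and Lemma~\ref{sectionring}.
\end{proof}

\section{Bunches that are not tame}

Here we show that the bound on the dimension in the preceding section is optimal.

\begin{thm}\label{fourfolds}
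For every $n \ge 4$, there is a smooth variety $Y$ of dimension $n$ with $\OO(Y) = \KK$ and an ample class $w$ such that $w$ has a $v$-minimal member for every $v$, but its section ring is not finitely generated. Consequently, $\Theta_w$ is a complete standard bunch that is not tame.
\end{thm}

As in Cutkosky's examples~\cite{Cu}, we use line bundles on a surface whose effective cone is not polyhedral. Let $S$ be the blow up of $\PP^2$ in the base points of a general pencil of cubics. All fibres of the elliptic fibration $S \to \PP^1$ are integral, and their class is $e = -K_S$.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item If $a \cdot e > 0$, then $e + \varepsilon a$ is ample for small $\varepsilon > 0$.
\item A pseudoeffective class $a$ is a multiple of $e$ or satisfies $a \cdot e > 0$.
\item Let $a_1, \ldots, a_r$ be divisors with $a_i \cdot e > 0$. After replacing them with positive multiples, the ring $\bigoplus_{k_i \ge 0} H^0(S, \sum k_i a_i)$ is finitely generated.
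\end{enumerate}
\end{lemma}

\begin{proof}
A class as in~(i) is ample over $\PP^1$. If $a$ is pseudoeffective with $a \cdot e = 0$, then by~(i) it is nonnegative on the half space of classes positive on $e$. This gives~(ii).

For~(iii), write $\varepsilon a_i = K_S + (e + \varepsilon a_i)$, where the last summand is ample. Thus $\varepsilon a_i$ is $\QQ$-linearly equivalent to $K_S + H + B_i$, with a common ample $H \ge 0$ and with $B_i \ge 0$ such that $(S, H + B_i)$ is klt. The multisection ring of finitely many such adjoint divisors is finitely generated by~\cite[Corollary~1.1.9]{BCHM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourfolds}]
First let $n = 4$. Choose an ample divisor $h$ on $S$ and a subgroup $L \subset h^{\perp} \subset \Pic(S)$ of rank two such that a positive multiple $e_0$ of $e$ lies in $h + L_\QQ$. Represent $L$ by a group of divisors, and consider the torus bundle
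$$ Y := \Spec_S \bigoplus_{l \in L} \OO_S(l). $$
Since $Y \to S$ is affine, the pullback $w$ of $h$ is ample. Its section ring is
$$ R = \bigoplus_{m \ge 0} R_m, \qquad R_m = \bigoplus_{l \in L} H^0(S, mh + l) \subset F, \qquad R_0 = \KK. $$
The classes $mh + l$ with nonzero sections generate a cone in $\QQ h + L_\QQ$. By Lemma~\ref{elliptic}, its image modulo $\QQ e$ is an open half plane together with the origin. So this cone is not polyhedral, and $R$ is not finitely generated.

Let $v \in \Zar$, and let $\Gamma$ be its value group tensored with $\QQ$. We have to show that $v(g)/m$ attains a minimum, where $0 \ne g \in R_m$ and $m > 0$. It suffices to consider sections $g \in H^0(S, mh + l)$. We call $h + l/m$ the {\em type\/} of $g$. All types lie in the compact set $\Pi$ of pseudoeffective classes in $h + L_\RR$.

Evaluating $v$ on local generators of the sheaves $\OO_S(mh + l)$ at the center of $v$ on $S$ defines a linear map $\lambda \colon \QQ h + L_\QQ \to \Gamma$. A section of type $a$ satisfies $v(g)/m \ge \lambda(a)$. If $a$ is semiample, then equality holds for some section. In particular, the value $\lambda(e_0)$ is attained. It is the minimum if $\lambda$ vanishes on $L$.

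Otherwise, the ordered group $\lambda(L)$ has a nonzero archimedean quotient. This gives a nonzero real linear form $\ell$ on $L_\RR$ such that $\ell(l) > 0$ implies $\lambda(l) > 0$ for $l \in L_\QQ$. The form $l \mapsto l \cdot e$ is nonzero as well, because it is positive on $h - e_0$. There are two cases.

Suppose that $\ell$ is a positive multiple of $l \mapsto l \cdot e$. Then Lemma~\ref{elliptic}~(ii) gives $\lambda(a) > \lambda(e_0)$ for all types $a \ne e_0$. So again $\lambda(e_0)$ is the minimum.

In the other case, there is an $l \in L$ with $l \cdot e > 0$ and $\ell(l) < 0$. For small rational $\varepsilon > 0$, the class $b := e_0 + \varepsilon l$ is ample. Hence $\lambda(b)$ is attained, and sections of a type $a$ with $\ell(a - b) > 0$ give larger values. The remaining types lie in
$$ \Pi' := \{a \in \Pi;\; \ell(a - b) \le 0\}. $$
This compact convex set does not contain $e_0$. So it lies in a rational polytope in $h + L_\RR$ whose vertices $a_i$ satisfy $a_i \cdot e > 0$. Every section with type in $\Pi'$ has a power coming from the ring of Lemma~\ref{elliptic}~(iii). Thus the minimum is attained at one of the finitely many homogeneous generators of that ring.

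For $n > 4$, take $Y \times \PP^{n-4}$ and add the hyperplane class to $w$. The new section ring is a Segre product. It maps onto $R$, so it is not finitely generated, and the minima are attained on products of sections.

Finally, since $w$ is ample, every prime divisor $P$ meets the complement of some member of $w$ for which this complement is affine. Lemma~\ref{faces}~(i) gives $\gamma_{\ord_P}(w) = \gamma_P$, so $\Theta_w$ is standard. By Lemma~\ref{sectionring}, it is not tame.
\end{proof}

\section{Numerical classes and finiteness}

In this section, $Y$ is a normal variety of any dimension. Fix a smooth projective model $\widetilde Y$ dominating a normal completion of $Y$. Discarding the prime divisors that do not belong to $Y$ defines a surjection $\Pic_\QQ(\widetilde Y) \to K$. Let $\overline K$ be the quotient of $K$ by the image of the numerically trivial classes. This space of {\em numerical classes\/} has finite dimension.

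We identify points of small modifications with their local rings. The face $\alpha_x$ is generated by the $P$ with $\OO_x \not\subset \OO_{Y,P}$, so it depends only on $\OO_x$. Let $\omega_x \subset \overline K$ be the image of $Q(\alpha_x)^{\circ}$. We say that $W \subset \overline K$ {\em pierces\/} a small modification $X$ if it meets $\omega_x$ for every $x \in X$.

\begin{thm}\label{finite}
Every small modification of $Y$ is pierced by a finite subset of $\overline K$. Every finite subset of $\overline K$ pierces only finitely many complete small modifications.
\end{thm}

\begin{lemma}\label{numsep}
Let $v \in \Zar$ have centers $x$ and $x'$ on two small modifications. If $\omega_x$ meets $\omega_{x'}$, then $x = x'$.
\end{lemma}

\begin{proof}
Lemma~\ref{fingen} provides charts $D$ and $D'$ of the two bunches with the same numerical class, such that $x \in V_D$ and $x' \in V_{D'}$. So $D' - D$ comes from a numerically trivial rational divisor $T$ on $\widetilde Y$. Let $p \colon \widehat V \to V_D$ and $q \colon \widehat V \to \widetilde Y$ be the projections of the normalized graph. Then $p$ is proper and birational, and $p_* q^* T$ is the effective divisor $D'|_{V_D}$.

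By the negativity lemma~\cite[Lemma~3.39]{KM}, the divisor $q^*T$ is effective, and its support is a union of fibres of $p$. Evaluating $v$ on a local equation gives $v(T) \ge 0$. By symmetry $v(T) \le 0$. Hence the center of $v$ on $\widehat V$ avoids the support of $q^*T$, and so does the whole fibre over $x$. This means $x \notin \Supp D'$, and thus $R_{D'} \subset \OO_x$. Since $v$ dominates both local rings, we obtain $\OO_{x'} \subset \OO_x$. The other inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{intersections}
Let $X$ be a small modification and $W \subset \overline K$ a finite set. As $X'$ runs through the complete small modifications pierced by $W$, only finitely many open subsets $X \cap X'$ of $X$ occur.
\end{lemma}

\begin{proof}
By Lemma~\ref{fingen}, the condition $w \in \omega_x$ is open in $x$. So the sets on which $W \cap \omega_x$ is constant partition $X$ into finitely many locally closed strata. It suffices to show that $X \cap X'$ is stable under specialization within each stratum, because then it is a union of connected components of strata.

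Let $y \in X \cap X'$ specialize to a point $x \in X$ of the same stratum. Choose valuations with $\OO_v \subset \OO_u$ such that $u$ has center $y$ and $v$ has center $x$. Then $v$ has a center $x' \in X'$, which is a specialization of $y$. Take $w \in W \cap \omega_{x'}$. By openness $w \in \omega_y$, and hence $w \in \omega_x$. Lemma~\ref{numsep} gives $x = x' \in X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The first statement follows from~\ref{bunchdef}~(i) and quasicompactness. Suppose that a finite set $W$ pierces pairwise distinct complete small modifications $X_1, X_2, \ldots$ Fix a nonprincipal ultrafilter on the indices, and call its members large.

By Lemma~\ref{numsep}, a valuation $v$ has at most $|W|$ different centers on the $X_k$. So one of them, say $x(v)$, lies in $X_k$ for a large set of $k$. Apply Lemma~\ref{intersections} to one such $X_k$. We obtain an open neighbourhood $U_v$ of $x(v)$ which is contained in every $X_k$ containing $x(v)$.

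Since $\Zar$ is quasicompact, there are $v_1, \ldots, v_r$ such that every valuation has a center on one of the $U_{v_j}$. For a large set of $k$, the variety $X_k$ contains all $U_{v_j}$. Being separated, it then equals their union. Large sets are infinite, so this is a contradiction.
\end{proof}

\begin{coro}\label{torelli}
A normal variety has at most countably many complete small modifications. Only finitely many of them share a given collection $\{\omega_x;\; x \in X\}$. If any two members of this collection meet, then it determines $X$.
\end{coro}

\begin{proof}
The space $\overline K$ is countable, so Theorem~\ref{finite} gives the first two statements. The last one follows from Lemma~\ref{numsep}.
\end{proof}

\section{Applications and examples}

Theorem~\ref{main} allows one to build new complete varieties from given ones by manipulating cones. We illustrate this for class groups of rank two. The resulting order is analogous to the one on the quotients of a $\KK^*$-action described in~\cite{BS1}.

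\begin{prop}\label{lattice}
Let $Y$ be a complete normal variety with $\dim K = 2$, and orient $K$. Then the complete small modifications of $Y$ form a distributive lattice.
\end{prop}

\begin{proof}
The cone $Q(\gamma)$ contains no line, so the orientation orders its rays linearly. The relative interiors of the nonzero cones of $\Sigma_v$ are disjoint intervals of rays. Hence these cones are linearly ordered as well. The cones of a standard bunch $\Theta$ are nonzero, because $F_\Theta = F$ and $\OO(Y) = \KK$.

Given two complete tame standard bunches, take for each $v$ the larger of $\tau_v$ and $\tau'_v$. Locally on $\Zar$, the two bunches have common interior points $w$ and $w'$. If, say, $w \le w'$ holds, then $\tau_u \le \tau'_u$ holds on the whole neighbourhood. Thus the new family agrees locally with one of the two given ones, and so it is a complete tame standard bunch. The same applies to the smaller cones. We obtain a sublattice of a product of linearly ordered sets, and Theorem~\ref{main} gives the assertion.
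\end{proof}

The last example shows that the finite ambiguity in Corollary~\ref{torelli} does occur. In particular, the labelling of the cones by valuations cannot be dropped, even for smooth complete threefolds.

\begin{exam}\label{cubic}
Let $Y \subset \PP^4$ be the cubic $x_0 q_0 + x_1 q_1 = 0$, where
$$ q_0 = x_2^2 - x_4^2 + x_0^2, \qquad q_1 = x_3^2 - x_4^2 + 2x_1^2. $$
It has four nodes in the plane $x_0 = x_1 = 0$. Blowing up this plane, with $x_0 = ty_0$ and $x_1 = ty_1$, gives the quadric bundle
$$ X_+ \colon \quad y_0 x_2^2 + y_1 x_3^2 - (y_0 + y_1)x_4^2 + (y_0^3 + 2y_1^3)t^2 = 0 $$
over $\PP^1$. Its discriminant has simple zeros, so $X_+$ is a small resolution of $Y$. It is an ample divisor in the blow up of $\PP^4$. By the Lefschetz theorem, the hyperplane section and the plane form a basis of $K$.

Blowing up the ideal $(x_0, q_1)$ gives the opposite small resolution $X_-$. For a set $I$ of nodes, use $X_+$ over the nodes in $I$ and $X_-$ over the others. This yields sixteen smooth complete small modifications $X_I$. For a suitable orientation, the operations of Proposition~\ref{lattice} are union and intersection of the sets $I$.

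The sign changes of $x_2$ and $x_3$ lift to $X_+$ and $X_-$, permute the nodes transitively, and act trivially on $K$. So the set of cones $Q(\alpha_x)$ occurring along an exceptional curve of $X_+$ does not depend on the node, and likewise for $X_-$. Hence the fourteen modifications $X_I$ other than $X_+$ and $X_-$ all have the same set of cones. Their bunches differ only in the way these cones are assigned to the valuations.
\end{exam}

\end{document}
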